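\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\title{Cut Sparsification by Edge Connectivity\\with Optimal Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex weighted graph retains all of its cuts within a factor $1\pm\varepsilon$, with high probability, when each edge $e$ is sampled with probability $\min\{1,\rho w_e/\lambda_e\}$ and reweighted, for $\rho=O(\varepsilon^{-2}\log n)$. Here $\lambda_e$ is the edge connectivity of the endpoints of $e$. Bencz\'ur and Karger asked whether sampling by connectivity works, and Fung, Hariharan, Harvey, and Panigrahi showed in 2011 that it does for $\rho=O(\varepsilon^{-2}\log^2n)$. Our bound removes the second logarithm and is optimal up to a constant factor.

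Part of the proof resembles the surviving-witness construction from Zheng's approximation scheme for hypergraph unreliability. We run a random contraction process in each connectivity class, take the cuts of the class as witnesses, and divide by the number that survive. This produces a probability distribution on cuts. For a cut of value $c$, the negative log-likelihoods, weighted by the scales of the classes, sum to $O(c\log n)$ over all scales together.

The saving comes from a head rule shared by all scales. A single sequence of splitting-off operations offers each vertex pairs of possible heads, and the choice within a pair favors the edge that has absorbed less of the graph. The resulting likelihood factors telescope. The same estimate applies to balanced directed graphs, to hypergraphs of bounded rank, and to adaptive or negatively associated sampling.
\end{abstract}

\section{Introduction}
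A cut sparsifier is a reweighted subgraph in which every cut has nearly its original value. The simplest constructions flip one coin per edge and divide the weight of a retained edge by its sampling probability. We study the rule that samples an edge in proportion to the largest share it carries in any cut. If the edge has weight $w_e$ and its endpoints have edge connectivity $\lambda_e$, that share is $w_e/\lambda_e$.

Bencz\'ur and Karger~\cite{BK15} sample according to edge strength, and Spielman and Srivastava~\cite{SS11} according to effective resistance. Both multiply their basic probabilities by an \emph{oversampling factor} $O(\varepsilon^{-2}\log n)$. Both also use basic probabilities that are at least $w_e/\lambda_e$, and that can exceed it by a polynomial factor. Bencz\'ur and Karger asked whether connectivity itself suffices. The difficulty is that an edge of high connectivity need not lie in any highly connected subgraph. Its connectivity may be supplied by weak edges, which also support many other scales.

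Fung, Hariharan, Harvey, and Panigrahi~\cite{FHHP19} proved that connectivity suffices with oversampling $O(\varepsilon^{-2}\log^2n)$. The lower bound is $\Omega(\varepsilon^{-2}\log n)$, and to our knowledge this gap has been open since their work. We close it. The result holds for arbitrary positive weights and has the optimal dependence on the failure probability.

\subsection{The result and the sampling model}
Let $G=(V,E,w)$ be an undirected graph with $n\ge2$ vertices and positive real weights. Parallel edges are allowed and loops are discarded. For $S\subseteq V$, let $d_G(S)$ be the total weight of the edges with exactly one end in $S$. For distinct vertices put
\[
\lambda(u,v)=\min\{d_G(S):u\in S,\ v\notin S\},
\]
and write $\lambda_e=\lambda(u,v)$ for an edge $e=uv$. Given probabilities $p_e$, form a random graph $H$ by keeping each edge independently with probability $p_e$ and giving it weight $w_e/p_e$. All logarithms are natural.

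\begin{theorem}\label{thm:main}
Let $\varepsilon,\delta\in(0,1)$ and $\rho=800\,\varepsilon^{-2}\log(2n/\delta)$. If
\begin{equation}\min\{1,\rho w_e/\lambda_e\}\le p_e\le1\qquad(e\in E),\label{eq:rule}\end{equation}
then with probability at least $1-\delta$,
\[
|d_H(S)-d_G(S)|\le\varepsilon d_G(S)\qquad\text{for every }S\subseteq V.
\]
When each $p_e$ equals its lower bound, the expected number of edges of $H$ is at most $\rho(n-1)$.
\end{theorem}

Appendix~\ref{app:lower} shows that the order of $\rho$ cannot be improved. Since~\eqref{eq:rule} is an inequality, any positive lower estimates of the connectivities may be used in their place.

We derive Theorem~\ref{thm:main} from a statement about $G$ alone. For $Z\subseteq V$ with $|Z|\ge2$, let $\kappa(Z)$ be the least value of $\lambda(u,v)$ over distinct $u,v\in Z$. Call $Z$ \emph{linked} if $\kappa(Z)>0$. A set $S$ \emph{splits} $Z$ if $Z$ meets both $S$ and $V\setminus S$.

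\begin{theorem}\label{thm:code}
For every weighted graph $G$ there is an index set $\cA$, with $|\cA|\le n^2$, that has the following properties. Each $\alpha\in\cA$ has a set $K_\alpha\subseteq V$, a scale $\theta_\alpha>0$, and a probability distribution $\mu_\alpha$ that is positive on all subsets of $K_\alpha$. Each linked set $Z$ has an index $\alpha(Z)$ with
\begin{equation}Z\subseteq K_{\alpha(Z)},\qquad\kappa(Z)\le2\theta_{\alpha(Z)}.\label{eq:assign}\end{equation}
For every $S\subseteq V$, the indices $\cA(S)=\{\alpha(Z):Z\text{ is linked and }S\text{ splits }Z\}$ satisfy
\begin{equation}
\sum_{\alpha\in\cA(S)}\theta_\alpha\le5\,d_G(S),\qquad
\sum_{\alpha\in\cA(S)}\theta_\alpha\log\frac1{\mu_\alpha(S\cap K_\alpha)}\le90\,d_G(S)\log(2n).
\label{eq:code}
\end{equation}
\end{theorem}

The quantity $\log(1/\mu_\alpha(S\cap K_\alpha))$ is the price of the piece $S\cap K_\alpha$ in a union bound. It is multiplied by $\theta_\alpha$ because a sampled edge at that scale can have weight of order $\theta_\alpha/\rho$. A single scale can already contribute order $d_G(S)\log n$. Theorem~\ref{thm:code} says that all scales together contribute no more than this order.

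\subsection{From surviving witnesses to a sparsifier}
The analysis in~\cite{FHHP19} groups edges by dyadic connectivity. It shows that cuts of value at most $c$ have $n^{O(c/\theta)}$ distinct intersections with the edges of connectivity at least $\theta$. The weighted price of each scale is then $O(c\log n)$, and summing over logarithmically many scales gives the second logarithm. We replace these uniform counts by distributions that are coordinated across scales.

\paragraph{Protect a cut and correct its multiplicity.}
Zheng~\cite{Zhe26} protects one witness during random contraction, records the likelihood of doing so, and divides by the number of surviving witnesses. When one head rule serves all witnesses, these corrected likelihoods sum to the probability that some witness survives. Our witnesses are the subsets of a connectivity class. Some of them always survive, so the corrected likelihoods form a probability distribution. Zheng bounds the hazard of a witness from below to control a variance. We bound it from above to show that every small cut is likely.

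\paragraph{Let the heads remember earlier scales.}
We eliminate the vertices once and for all by splitting off their edges in pairs. Each new edge receives the sum of the masses of its two parents. In the contraction process, a vertex chooses one of its pairs and contracts one of the two edges, with the lighter edge more likely. If exactly one edge of the pair crosses the protected cut, the safe choice has probability equal to the old mass of the crossing edge divided by its new mass. These ratios telescope through the entire elimination. Each unit of the cut therefore pays $O(\log n)$ in total, however many scales it visits.

\paragraph{Separate the classes.}
The process in one class cannot use the sides of vertices outside that class. We choose the elimination order from a Gomory--Hu tree so that few edges leave a class while it is being eliminated. A charging argument then bounds the cost of ignoring these edges.

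\subsection{Relation to previous work}
Random contraction and its use in counting cuts are due to Karger and to Karger and Stein~\cite{KS96}. Karger~\cite{Kar99} used the count to analyze uniform sampling. Combining contraction with Mader's splitting-off theorem is the idea of Fung, Hariharan, Harvey, and Panigrahi~\cite{FHHP19}, whose theorem is the closest predecessor of ours. Later refinements of cut counting~\cite{GHLL22,CX26} concern a single threshold measured against a global optimum.

A similar witness identity and the use of a common head rule appear in~\cite{Zhe26}. That paper builds on the representatives and paired heads of Cen, Li, and Panigrahi~\cite{CLP24}, and on the multiplicity correction of Karp, Luby, and Madras~\cite{KLM89}. A union bound weighted by a separate distribution at each scale is standard in chaining~\cite{Tal21}. Our contribution is the mass-dependent head rule on one shared elimination, together with the resulting bound~\eqref{eq:code}.

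Strength and effective conductance are both at most $\lambda_e$. Up to constants, Theorem~\ref{thm:main} therefore contains the sampling theorem of~\cite{BK15} and the cut guarantee of~\cite{SS11}. The parameters can differ greatly. For an edge in parallel with $k\ge2$ disjoint paths of length $k$, the strength and the conductance equal $2$, while the connectivity is $k+1$.

Our result concerns the sampling rule, and it does not lower the best known size of a sparsifier. Batson, Spielman, and Srivastava~\cite{BSS12} obtain $O(n/\varepsilon^2)$ edges by a method other than independent sampling.

\section{Cuts and an elimination order}
The constructions in Sections 2--5 are used only in the analysis, so the number of edges they create is irrelevant.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:code} for connected loopless multigraphs with unit weights and even degrees, with the constants $4$ and $88$ in place of $5$ and $90$.
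\end{lemma}
\begin{proof}
A linked set lies in one component, and cut values add over components. We may therefore treat the components with at least two vertices separately and take the union of their index sets.

For a connected graph, choose $N$ with $Nw_e\ge100$ for every edge, and replace $e$ by $2\lceil Nw_e/2\rceil$ parallel unit edges. All degrees become even. Every cut value, and hence every connectivity, is multiplied by a factor between $N$ and $1.02N$. Apply the multigraph statement and divide each scale by $N$. Condition~\eqref{eq:assign} is preserved, and the constants become at most $4.08$ and $89.76$.
\end{proof}

Until the end of Section~\ref{sec:scales}, $G$ is such a multigraph. By the theorem of Gomory and Hu~\cite{GH61}, there is a weighted tree $T$ on $V$ with two properties. Each tree edge $xy$ has weight $\lambda(x,y)$, and the cut of $G$ defined by the two components of $T-xy$ has this value. Moreover, $\lambda(u,v)$ is the least weight on the tree path from $u$ to $v$.

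Root $T$ at a vertex $o$. Write $v^+$ for the parent of $v\ne o$, and $U_v$ for the set consisting of $v$ and its descendants. Thus $d_G(U_v)=\lambda(v,v^+)$.

For $t>0$, a \emph{$t$-class} is a component of $T$ after deleting all edges of weight less than $t$. Distinct vertices share a $t$-class exactly when their connectivity is at least $t$. A \emph{class} is a $t$-class for some $t$. Any two classes are nested or disjoint, and every singleton is a class. Let $z_K$ be the vertex of the class $K$ nearest to $o$.

\begin{lemma}\label{lem:order}
There is an ordering $v_1,\ldots,v_n$ of $V$ in which every class $K$ is an interval, preceded by all of $U_{z_K}\setminus K$. In particular, every vertex precedes its parent, $z_K$ is the last vertex of $K$, and $v_n=o$.
\end{lemma}
\begin{proof}
Order the vertices of a subtree recursively, starting with $T$. If the subtree has an edge, delete a lightest one. List first the resulting part that is farther from $o$, and then the other part.

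Let $K$ be a $t$-class. A subtree properly containing $K$ contains an edge of weight less than $t$. The edge deleted from it also has weight less than $t$, so $K$ stays within one part. Hence $K$ itself occurs in the recursion, and it is an interval.

For $y\in U_{z_K}\setminus K$, consider the step that separates $y$ from $K$. The deleted edge lies on the path from $y$ up to $z_K$. Thus $y$ belongs to the part farther from $o$ and precedes $K$. Applying this to singleton classes gives the last sentence of the lemma.
\end{proof}

To \emph{split off} two edges $vx,vy$ is to replace them by an edge $xy$, which is discarded if $x=y$. We use the following case of Mader's theorem~\cite{Mad78,Fra92}.
\begin{theorem}[Splitting off]\label{thm:mader}
Let $v$ be a vertex of a connected loopless multigraph with even degrees. The edges at $v$ can be partitioned into pairs so that splitting off every pair and deleting $v$ preserves the edge connectivity between any two remaining vertices.
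\end{theorem}

The resulting multigraph is again connected, with even degrees. Apply the theorem successively to $v_1,\ldots,v_{n-1}$. We obtain multigraphs $G_1=G,G_2,\ldots,G_n$, where $G_j$ has vertex set $\{v_j,\ldots,v_n\}$ and $G_n$ has no edges. Splitting off never increases the number of edges leaving a fixed vertex set.

Let $\Pi_v$ be the set of pairs used to eliminate $v\ne o$. Let $D_v=2|\Pi_v|>0$ be the degree of $v$ at that moment. The \emph{far ends} of a pair $\{vx,vy\}\in\Pi_v$ are $x$ and $y$, both of which come after $v$.

The \emph{phase} of a class $K$ consists of the consecutive steps that eliminate vertices of $K$. Let $b(K)$ be the number of edges leaving $K$ at the start of its phase. An \emph{outer pair of $K$} is a pair at a vertex of $K$ whose far ends both lie outside $K$.

\begin{lemma}\label{lem:class}
If $K$ is a $t$-class, then $D_v\ge t$ for every $v\in K\setminus\{z_K\}$, and $b(K)<t$. There are at most $b(K)/2$ outer pairs of $K$.
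\end{lemma}
\begin{proof}
When $v\in K\setminus\{z_K\}$ is eliminated, its parent is still present and their connectivity is unchanged. Hence $D_v\ge\lambda(v,v^+)\ge t$.

By Lemma~\ref{lem:order}, the vertices of $U_{z_K}$ present at the start of the phase are exactly those of $K$. Therefore $b(K)\le d_G(U_{z_K})$. This value is zero if $z_K=o$. Otherwise it equals $\lambda(z_K,z_K^+)<t$.

Splitting off an outer pair decreases the number of edges leaving $K$ by two, and no split increases that number.
\end{proof}

\section{Representative contraction and inverse multiplicity}
Assign a \emph{mass} $m(g)$ to every edge $g$ of every $G_j$. If two vertices are joined by $k$ edges of $G_1$, each of these edges has mass $1/k$. An edge created by splitting off $g$ and $g'$ has mass $m(g)+m(g')$, and an edge keeps its mass until it is split off. The total mass never increases, so
\begin{equation}\sum_{g\in E(G_j)}m(g)\le\binom n2\qquad(1\le j\le n).\label{eq:mass}\end{equation}
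The pairs and masses are now fixed. They are the same for every class and every cut.

\begin{definition}\label{def:process}
In the \emph{contraction process of a class $K$}, the vertex $z_K$ is a representative. Every other vertex $v\in K$ independently draws a uniform pair $\pi\in\Pi_v$ and acts as follows.
\begin{enumerate}
\item If $\pi$ is an outer pair of $K$, then $v$ is a representative.
\item Otherwise $v$ is a representative with probability $1/n$. With the remaining probability it is contracted into a \emph{head}.
\item If exactly one edge of $\pi$ has its far end in $K$, that far end is the head. If both do and $\pi=\{g,g'\}$, the head is the far end of $g'$ with probability $m(g)/(m(g)+m(g'))$, and the far end of $g$ otherwise.
\end{enumerate}
\end{definition}

A head comes later in the order than the vertex contracted into it. The choices therefore form a forest on $K$, with one representative in each tree. Let $R\ge1$ be the number of representatives. A set $A\subseteq K$ \emph{survives} if it is a union of these trees. Define
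\begin{equation}\mu_K(A)=\E\!\left[\frac{\mathbf1_{\{A\text{ survives}\}}}{2^R}\right].\label{eq:mu}\end{equation}

For $v\in K\setminus\{z_K\}$ and a pair $\pi\in\Pi_v$ that is not outer, let $h_\pi(A)$ be the probability that rule 3 selects a head on the same side of $A$ as $v$. Put
\begin{equation}
q_\pi(A)=\begin{cases}
\dfrac12,&\pi\text{ is an outer pair of }K,\\[8pt]
\dfrac1{2n}+\Bigl(1-\dfrac1n\Bigr)h_\pi(A),&\text{otherwise}.
\end{cases}\label{eq:q}
\end{equation}

\begin{lemma}[Protected likelihood]\label{lem:likelihood}
The function $\mu_K$ is a positive probability distribution on the subsets of $K$, and
\begin{equation}
\log\frac1{\mu_K(A)}\le\log2+\sum_{v\in K\setminus\{z_K\}}\frac2{D_v}\sum_{\pi\in\Pi_v}\log\frac1{q_\pi(A)}.
\label{eq:likelihood}
\end{equation}
\end{lemma}
\begin{proof}
Exactly $2^R$ sets survive in each outcome, so~\eqref{eq:mu} sums to one over $A$.

The random variable in~\eqref{eq:mu} is a product of independent factors, one per vertex. A representative contributes $1/2$. A contracted vertex contributes $1$ if its head is on the same side of $A$, and $0$ otherwise. Conditional on drawing $\pi$, the mean of this factor is $q_\pi(A)$. Hence
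\[
\mu_K(A)=\frac12\prod_{v\in K\setminus\{z_K\}}\Bigl(\frac1{|\Pi_v|}\sum_{\pi\in\Pi_v}q_\pi(A)\Bigr)>0.
\]
Apply concavity of the logarithm to each average and use $|\Pi_v|=D_v/2$.
\end{proof}

\section{Lineages and the paired-head bound}
Fix a nonempty proper subset $S\subset V$, and put
\[
c=d_G(S)>0,\qquad L=\log(2n).
\]
An edge of any $G_j$ is \emph{crossing} if exactly one of its ends is in $S$. A pair is a \emph{transfer} if exactly one of its edges is crossing, and \emph{terminal} if both are. Splitting off a pair creates a crossing edge exactly when the pair is a transfer.

Start at a crossing edge of $G_1$ and follow it through the elimination, passing at each transfer to the newly created edge. Call the resulting sequence a \emph{lineage}. Since $G_n$ has no edges, every lineage ends in a terminal pair. There are $c$ lineages and $c/2$ terminal pairs. Each transfer belongs to exactly one lineage, and distinct crossing edges of a given $G_j$ belong to distinct lineages.

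For a transfer $\pi=\{g,g'\}$ with crossing edge $g$, define
\[
\gamma(\pi)=\log\frac{m(g)+m(g')}{m(g)}.
\]
Set $\gamma(\pi)=0$ for all other pairs.

\begin{lemma}[Telescoping]\label{lem:telescope}
The sum of $\gamma(\pi)$ over all pairs is at most $3c\log n$.
\end{lemma}
\begin{proof}
Consider a lineage with first edge $f$ and last edge $\bar f$. Its transfers contribute $\log(m(\bar f)/m(f))$ in total. All edges parallel to $f$ in $G_1$ are crossing, so $m(f)\ge1/c$.

The $c$ last edges are distinct, and each occurs in one of $G_1,\ldots,G_n$. By~\eqref{eq:mass}, their masses sum to at most $n^3$. Concavity now gives
\[
\sum_\pi\gamma(\pi)\le\sum_f\log\bigl(c\,m(\bar f)\bigr)\le c\log\sum_fm(\bar f)\le3c\log n.\qedhere
\]
\end{proof}

We next control the interaction of lineages with the boundary of a class. Say that a lineage \emph{escapes} $K$ if one of its transfers is an outer pair of $K$. By Lemma~\ref{lem:class},
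\begin{equation}\text{at most }b(K)/2\text{ lineages escape }K.\label{eq:escape}\end{equation}
If a lineage has an end in $K$ during the phase of $K$ and is still alive after that phase, then it escapes $K$. Indeed, the transfer at which it loses its last end in $K$ is an outer pair.

A transfer at $v\in K$ is an \emph{exit from $K$} if the far end of its crossing edge lies in $K$ and the far end of its other edge lies outside $K$. An \emph{exit} is an exit from at least one class. It is a \emph{last exit} if its lineage has no later exit from any class. There are at most $c$ last exits.

\begin{lemma}\label{lem:exit}
For every class $K$, at most $b(K)/2$ exits from $K$ are not last exits.
\end{lemma}
\begin{proof}
After exiting $K$, a lineage has one end in $K$ and one end $x\notin K$. The vertex $x$ is not eliminated during the phase of $K$. The lineage therefore keeps this end for as long as it lives within that phase, and it cannot exit $K$ again. By~\eqref{eq:escape}, it suffices to show that the lineage escapes $K$ if it has a later exit.

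Suppose the later exit occurs at a vertex $v'$ and is an exit from $K'$. If $v'\notin K$, the lineage is alive after the phase of $K$, so it escapes $K$.

If $v'\in K$, the crossing edge of the later exit is $v'x$. By the definition of an exit, $v'$ and $x$ lie in $K'$, while the other far end $y$ does not. The class $K'$ meets $K$ and contains $x\notin K$, so $K\subset K'$. Hence both $x$ and $y$ lie outside $K$. The later exit is thus an outer pair of $K$, and the lineage escapes.
\end{proof}

For $v\ne o$, define the budget
\[
B_v=\sum_{\pi\in\Pi_v}\Bigl(\gamma(\pi)+L\,\mathbf1_{\{\pi\text{ is terminal or a last exit}\}}\Bigr).
\]
It depends on $S$ but not on the choice of a class containing $v$. Lemma~\ref{lem:telescope} and the counts above give
\begin{equation}\sum_{v\ne o}B_v\le3c\log n+\frac c2L+cL\le\frac92cL.\label{eq:budget}\end{equation}

\begin{lemma}[Paired-head bound]\label{lem:hazard}
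For every class $K$,
\begin{equation}
\log\frac1{\mu_K(S\cap K)}\le4L+2\sum_{v\in K\setminus\{z_K\}}\frac{B_v}{D_v}.
\label{eq:hazard}
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be a $t$-class and take $A=S\cap K$ in~\eqref{eq:q}. Consider a pair $\pi\in\Pi_v$ with $v\in K\setminus\{z_K\}$. We always have $q_\pi\ge1/(2n)$. This gives $\log(1/q_\pi)\le L$ when $\pi$ is outer, terminal, or an exit from $K$.

Suppose $\pi$ is none of these. If no crossing edge of $\pi$ has its far end in $K$, then every possible head is on the side of $v$, so $h_\pi=1$. Otherwise $\pi$ contains a crossing edge $g$ with far end in $K$. Its other edge $g'$ is not crossing, since $\pi$ is not terminal. The far end of $g'$ lies in $K$, since $\pi$ is not an exit from $K$. The head rule then gives
\[
h_\pi=\frac{m(g)}{m(g)+m(g')}=e^{-\gamma(\pi)}.
\]
In both cases $h_\pi\ge e^{-\gamma(\pi)}$. As $h_\pi\le1$, equation~\eqref{eq:q} gives $q_\pi\ge(1-\frac1{2n})h_\pi$, and so $\log(1/q_\pi)\le1/n+\gamma(\pi)$.

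Call $\pi$ \emph{exceptional} if it is an outer pair of $K$, or an exit from $K$ that is not last. We have shown that every pair satisfies
\[
\log\frac1{q_\pi}\le\frac1n+\gamma(\pi)+L\,\mathbf1_{\{\pi\text{ is terminal or a last exit}\}}+L\,\mathbf1_{\{\pi\text{ is exceptional}\}}.
\]
Substitute this into~\eqref{eq:likelihood}. The terms $1/n$ contribute at most $1$. The next two terms contribute $2\sum_vB_v/D_v$. By Lemmas~\ref{lem:class} and~\ref{lem:exit}, there are at most $b(K)<t$ exceptional pairs, each with coefficient $2/D_v\le2/t$. They contribute at most $2L$. Finally, $1+\log2\le2L$ because $n\ge2$.
\end{proof}

\section{Summation over connectivity scales}\label{sec:scales}
For a linked set $Z$, let $i$ be the integer with $2^i\le\kappa(Z)<2^{i+1}$. Let $K$ be the $2^{i-2}$-class containing $Z$, and set
\[
\alpha(Z)=(i,K),\qquad K_{(i,K)}=K,\qquad\theta_{(i,K)}=2^i,\qquad\mu_{(i,K)}=\mu_K.
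\]
Let $\cA$ consist of the indices obtained in this way. Condition~\eqref{eq:assign} holds. Every value $\kappa(Z)$ is an edge weight of $T$, so at most $n-1$ values of $i$ occur. Each has at most $n$ classes, and hence $|\cA|\le n^2$.

The class is defined at one quarter of the scale. This margin forces a constant fraction of the relevant lineages to end inside it.

\begin{lemma}\label{lem:packing}
For the fixed set $S$, we have $\sum_{\alpha\in\cA(S)}\theta_\alpha\le4c$.
\end{lemma}
\begin{proof}
Let $(i,K)\in\cA(S)$ and write $\theta=2^i$. There are vertices $u\in S\cap K$ and $v\in K\setminus S$ with $\lambda(u,v)\ge\theta$. At the start of the phase of $K$, both are present and their connectivity is unchanged. At least $\theta$ edges therefore leave $S\cap K$ at that time. At most $b(K)$ of them leave $K$, so at least $\theta-b(K)$ are crossing edges with both ends in $K$.

Each corresponding lineage either escapes $K$ or ends in a terminal pair at a vertex of $K$. By~\eqref{eq:escape} and $b(K)<\theta/4$, the number that end at vertices of $K$ is at least
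\begin{equation}\theta-\tfrac32b(K)\ge\theta/2.\label{eq:ending}\end{equation}

Order $\cA(S)$ by declaring $(i,K)\preceq(j,K')$ when $i\le j$ and $K'\subseteq K$. Two indices whose classes intersect are comparable, so distinct maximal indices have disjoint classes. There are only $c$ lineages, and~\eqref{eq:ending} shows that the scales of the maximal indices sum to at most $2c$.

Every index lies below a maximal one. The indices below $(j,K')$, including itself, have distinct first coordinates $i\le j$. Their scales sum to at most $2\cdot2^j$. The total is therefore at most $4c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Use the reduction of Lemma~\ref{lem:reduce} and the indices above. If $S$ is empty or equals $V$, then $\cA(S)$ is empty. Otherwise Lemma~\ref{lem:packing} gives the first inequality with constant $4$.

For the second, multiply~\eqref{eq:hazard} by $2^i$ and sum over $(i,K)\in\cA(S)$. For each $i$, a vertex $v$ lies in only one $2^{i-2}$-class $K$. If $v\ne z_K$, Lemma~\ref{lem:class} gives $2^i\le4D_v$. The powers of two satisfying this inequality sum to at most $8D_v$. Consequently,
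\[
\sum_{\alpha\in\cA(S)}\theta_\alpha\log\frac1{\mu_\alpha(S\cap K_\alpha)}
\le4L\sum_{\alpha\in\cA(S)}\theta_\alpha+16\sum_{v\ne o}B_v
\le16cL+72cL=88cL,
\]
by Lemma~\ref{lem:packing} and~\eqref{eq:budget}.
\end{proof}

\section{A general formulation and concentration}
We return to an arbitrary weighted graph $G$. The concentration argument applies to any sum of bounded functions that vanish on unsplit sets.

A \emph{term} $e$ consists of a linked set $Z_e$, a weight $w_e>0$, and a function $\varphi_e:2^{Z_e}\to[0,1]$ with $\varphi_e(\varnothing)=\varphi_e(Z_e)=0$. Given finitely many terms and independent indicators $\xi_e$ with means $p_e$, put
\[
F(S)=\sum_ew_e\varphi_e(S\cap Z_e),\qquad
\widehat F(S)=\sum_e\frac{\xi_e}{p_e}\,w_e\varphi_e(S\cap Z_e).
\]

\begin{theorem}\label{thm:general}
Let $\rho>0$ and $\varepsilon,\delta\in(0,1)$. Suppose that $p_e\ge\min\{1,\rho w_e/\kappa(Z_e)\}$ for every term. With probability at least $1-\delta$, every $S\subseteq V$ satisfies
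\begin{equation}
|\widehat F(S)-F(S)|\le\frac\varepsilon2F(S)+\frac{400\log(2n/\delta)}{\varepsilon\rho}\,d_G(S).
\label{eq:general}
\end{equation}
\end{theorem}
\begin{proof}
Take the indices of Theorem~\ref{thm:code}. For $\alpha\in\cA$ and $A\subseteq K_\alpha$, define
\[
F_\alpha(A)=\sum_{e:\alpha(Z_e)=\alpha}w_e\varphi_e(A\cap Z_e),\qquad
Y_\alpha(A)=\sum_{e:\alpha(Z_e)=\alpha}\Bigl(\frac{\xi_e}{p_e}-1\Bigr)w_e\varphi_e(A\cap Z_e).
\]
Let $M=2\theta_\alpha/\rho$. A summand of $Y_\alpha(A)$ vanishes if $p_e=1$. Otherwise~\eqref{eq:assign} gives $w_e/p_e\le\kappa(Z_e)/\rho\le M$. Each summand $X_e$ thus has mean zero and satisfies
\[
|X_e|\le M,\qquad\E X_e^2\le Mw_e\varphi_e(A\cap Z_e).
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, independence gives
\begin{equation}
\E e^{sY_\alpha(A)}\le e^{s^2MF_\alpha(A)}\qquad(|s|\le1/M).
\label{eq:mgf}
\end{equation}
Apply Markov's inequality with $s=\pm\varepsilon/(2M)$. For every $x>0$,
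\[
\PP\!\left[|Y_\alpha(A)|>\frac\varepsilon2F_\alpha(A)+\frac{4\theta_\alpha}{\varepsilon\rho}\,x\right]\le2e^{-x}.
\]
Choose $x=\log\bigl(2n^2/(\delta\mu_\alpha(A))\bigr)$. Each $\mu_\alpha$ sums to one and $|\cA|\le n^2$, so these failure probabilities sum to at most $\delta$ over all $\alpha$ and $A$.

Suppose none of the failures occurs, and fix $S$. A term vanishes unless $S$ splits its set, so only indices in $\cA(S)$ contribute to $F(S)$ and $\widehat F(S)$. Summing their error bounds with $A=S\cap K_\alpha$ and using~\eqref{eq:code} gives
\[
|\widehat F(S)-F(S)|\le\frac\varepsilon2F(S)+\frac{4d_G(S)}{\varepsilon\rho}\Bigl(5\log\frac{2n^2}\delta+90\log(2n)\Bigr).
\]
The expression in parentheses is at most $100\log(2n/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use one term for each edge. Let $Z_e$ be its two endpoints, and let $\varphi_e$ equal $1$ on the two singletons. Then $\kappa(Z_e)=\lambda_e$, $F=d_G$, and $\widehat F=d_H$. For the stated value of $\rho$, the right side of~\eqref{eq:general} equals $\varepsilon d_G(S)$.

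For the size bound, take a Gomory--Hu tree of each component. Charge each edge $e$ to a lightest tree edge on the path between its endpoints. The corresponding cut contains $e$ and has value $\lambda_e$. The ratios $w_e/\lambda_e$ charged to one tree edge therefore sum to at most one. Hence $\sum_ep_e\le\rho\sum_ew_e/\lambda_e\le\rho(n-1)$.
\end{proof}

\section{Directed edges, hyperedges, and dependent samples}
A weighted digraph is \emph{$\beta$-balanced} if the weight entering any vertex set is at most $\beta$ times the weight leaving it. Such digraphs have sparsifiers based on edge strength~\cite{CCPS21}. Connectivity can be used with oversampling of the same order.

\begin{corollary}\label{cor:directed}
In a $\beta$-balanced digraph, let $\lambda_e$ be the connectivity of the endpoints of $e$ in the underlying undirected graph. Sampling according to~\eqref{eq:rule} with $\rho=800(1+\beta)\varepsilon^{-2}\log(2n/\delta)$ preserves all directed cuts within a factor $1\pm\varepsilon$, with probability at least $1-\delta$.
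\end{corollary}
\begin{proof}
Let $G$ be the underlying graph, with one edge for each arc. For an arc from $u$ to $v$, take $Z_e=\{u,v\}$, and let $\varphi_e$ equal $1$ on $\{u\}$ and $0$ elsewhere. Then $F(S)$ is the weight leaving $S$, and $d_G(S)\le(1+\beta)F(S)$. Apply Theorem~\ref{thm:general}.
\end{proof}

A hyperedge belongs to the cut of $S$ when $S$ splits it.

\begin{corollary}\label{cor:hypergraph}
In a weighted hypergraph whose edges have between $2$ and $r$ vertices, let $\lambda_e$ be the least value of a cut containing $e$. Sampling according to~\eqref{eq:rule} with $\rho=800(r-1)\varepsilon^{-2}\log(2n/\delta)$ preserves all cuts within a factor $1\pm\varepsilon$, with probability at least $1-\delta$.
\end{corollary}
\begin{proof}
Take $Z_e=e$, and let $\varphi_e$ equal $1$ on every nonempty proper subset. Form $G$ by replacing each hyperedge by a path through its vertices, with weight $w_e$ on every path edge. Then
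\[
F(S)\le d_G(S)\le(r-1)F(S).
\]
The first inequality gives $\kappa(Z_e)\ge\lambda_e$, so Theorem~\ref{thm:general} applies. The second bounds its error by $\varepsilon F(S)$.
\end{proof}

\begin{proposition}\label{prop:dependent}
Theorem~\ref{thm:general}, and hence each cut guarantee above, also holds in either of the following settings.
\begin{enumerate}
\item The indicators are negatively associated, with means $p_e$.
\item The terms are sampled in a fixed order. The conditional probability $p_e$ may depend on earlier outcomes, and it always satisfies the stated lower bound.
\end{enumerate}
\end{proposition}
\begin{proof}
Independence was used only for~\eqref{eq:mgf}. In the first setting, the factors $e^{sX_e}$ are nonnegative functions of distinct indicators. They are all nondecreasing or all nonincreasing, according to the sign of $s$. Negative association bounds the mean of their product by the product of their means. In the second setting, the bound on $\E e^{sX_e}$ holds conditionally on the past and has a deterministic right side. Successive conditioning gives~\eqref{eq:mgf}.
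\end{proof}

\section{Further directions}
Theorem~\ref{thm:main} determines the order of the oversampling factor for connectivity sampling in graphs. We have made no attempt to optimize the constant $800$, and its best value as $\varepsilon\to0$ remains to be found.

For hypergraphs, Corollary~\ref{cor:hypergraph} pays the product of the rank and $\log n$. Sampling by strength pays only their sum~\cite{KK15}, and other sampling probabilities avoid the rank altogether~\cite{CKN20}. We do not know whether oversampling $O(\varepsilon^{-2}(r+\log n))$ suffices for connectivity. Extending our argument would require an elimination procedure for hypergraphs that leaves enough separate choices of head at every vertex.

\appendix
\section{Optimality of the oversampling factor}\label{app:lower}
For completeness we record the standard lower bound. It uses the reverse Chernoff inequality of Klein and Young~\cite{KY15}. If $X$ is binomial with parameters $N$ and $p\le1/2$, and if $0<\eta\le1/2$ satisfies $\eta^2pN\ge3$, then
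\begin{equation}\PP[X\le(1-\eta)pN]\ge e^{-9\eta^2pN}.\label{eq:reverse}\end{equation}

\begin{proposition}
Let $0<\varepsilon\le1/4$ and $0<\delta\le1/2$. Suppose that, for some value $\rho$, condition~\eqref{eq:rule} implies the cut guarantee of Theorem~\ref{thm:main} for every graph on $n$ vertices. Then
\[
\max\Bigl\{\rho,\frac3{4\varepsilon^2}\Bigr\}\ge\frac1{36\varepsilon^2}\log\frac{n-1}{2\delta}.
\]
\end{proposition}
\begin{proof}
Let $\rho'$ be the maximum on the left, and choose an integer $N\ge2\rho'$. Join one central vertex to each of $n-1$ leaves by $N$ parallel unit edges. Every edge has connectivity $N$, so the probabilities $p_e=\rho'/N$ satisfy~\eqref{eq:rule}.

Apply~\eqref{eq:reverse} with $\eta=2\varepsilon$. The cut around a given leaf is underestimated by more than the allowed error with probability at least $x=e^{-36\varepsilon^2\rho'}$. These events are independent for different leaves. The guarantee therefore requires
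\[
1-\delta\le(1-x)^{n-1}\le e^{-(n-1)x}.
\]
Since $-\log(1-\delta)\le2\delta$, we obtain $(n-1)x\le2\delta$, which is the claim.
\end{proof}

\end{document}
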